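\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}
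\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\sgn}{sgn}

\title{On Hodge degrees and Chern numbers of smooth projective fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all universal linear relations and inequalities between the degrees of the Hodge bundles and the relative Chern numbers of smooth projective families over complete curves. In every relative dimension, the only inequalities are those of Griffiths. We also solve the analogue of Hirzebruch's problem for such families: the combinations determined by the underlying oriented fibre bundle are spanned by the Pontryagin numbers and the degrees of the Griffiths line bundles. Finally, we take the ranks of the Hodge bundles into account and give the complete list of linear Arakelov inequalities for families in every odd weight. In even weight, we reduce this last question to a single construction problem.
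\end{abstract}

\section*{Introduction}

Kotschick and Schreieder \cite{KS} found all linear relations between the Hodge and Chern numbers of smooth projective varieties. Building on \cite{Kot12}, they also answered Hirzebruch's question \cite[Problem 31]{Hir} of which combinations of these numbers are topological invariants. The corresponding question for inequalities, a part of the construction problem of \cite{Sim04}, \cite{Sch}, is much less understood.\medskip

When the variety moves in a smooth projective family $\pi:X\to B$ of relative dimension $d$ over a complete curve, both kinds of numbers have a counterpart. These are the \textbf{Hodge degrees} and the \textbf{relative Chern numbers}
\[
\lambda^{p,q}:=\deg R^q\pi_*\Omega^p_{X/B},\qquad c_I:=\int_X c_{i_1}(T_{X/B})\cdots c_{i_k}(T_{X/B}),
\]
where $I$ is a partition of $d+1$ into parts of size at most $d$. We consider three questions about them:
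\begin{enumerate}
\item What are the universal linear relations and inequalities between these numbers?
\item Which of their linear combinations depend only on the underlying fibre bundle over $B$?
\item In a fixed weight, what are the universal linear inequalities between the Hodge degrees and the Hodge numbers of the fibre?
\end{enumerate}

For $d=1$, the first two questions are answered by the signature of $X$. It equals $4\lambda^{1,0}$, and it is positive in the examples of Kodaira \cite{Kod} and Atiyah \cite{Ati}. For general $d$, Griffiths \cite{Gri} found a set of inequalities, and Ebert \cite{Ebe} proved that the fibre integrals of Chern classes are linearly independent on holomorphic bundles. We are not aware of earlier results on whether Griffiths' inequalities are the only ones, or on the second question.\medskip

In Sections \ref{sec: module} to \ref{sec: Hirzebruch} we answer the first two questions for all $d$. Write $R^w$ for the variation of Hodge structure $R^w\pi_*\C$ and $F^pR^w$ for its Hodge filtration.

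\begin{thmintro}\label{thm: A}
Consider families of relative dimension $d\geq 1$.
\begin{enumerate}
\item The universal linear relations between Hodge degrees and relative Chern numbers are spanned by:
\begin{enumerate}
\item Serre duality: $\lambda^{p,q}=-\lambda^{d-p,d-q}$
\item Conjugation: $\lambda^{p,q}=-\lambda^{q,p}$
\item Flatness: $\sum_{p+q=w}\lambda^{p,q}=0$
\item Riemann--Roch: $\sum_q(-1)^q\lambda^{p,q}=\int_X\ch(\Omega^p_{X/B})\td(T_{X/B})$
\end{enumerate}
\item Modulo these relations, every universal linear inequality is a non-negative combination of Griffiths' inequalities
\[
\deg F^pR^w\geq \deg F^{p-1}R^{w-2}\qquad (1\leq p\leq w\leq d).
\]
\item If $d\geq 2$, every nonzero linear combination of relative Chern numbers takes both signs.
\end{enumerate}
\end{thmintro}

Set $\gamma_w:=\sum_{p\geq 1}\deg F^pR^w$. This is the degree of the line bundle introduced in \cite[(7.13)]{Gri}, also called the Griffiths height of $R^w$ (see e.g.\ \cite{Mor}).

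\begin{thmintro}\label{thm: B}
Let $d\geq 1$. For a linear combination of Hodge degrees and relative Chern numbers, the following are equivalent:
\begin{enumerate}
\item It agrees on any two families over the same curve $B$ which are orientation preservingly homeomorphic over $B$.
\item It agrees on any two families over the same curve $B$ which are orientation preservingly diffeomorphic over $B$.
\item Modulo the relations in Theorem \ref{thm: A}, it is a combination of the $\gamma_w$ and the Pontryagin numbers of the total space.
\end{enumerate}
\end{thmintro}

Both proofs rest on one observation: the degrees of the Hodge filtration form a formal Hodge diamond of dimension $d-1$. For this diamond, Griffiths' inequalities are the Lefschetz inequalities and the $\gamma_w$ are the Betti numbers. We may therefore use the Hodge ring of \cite{KS}, and for Theorem \ref{thm: B} we follow the method of that paper. For the inequalities, formal differences of families are of no use, and every extremal ray has to be realized by an actual family. We do this by twisting Kodaira fibrations with varieties of the kind constructed by Cynk--Hulek \cite{CH} and Schreieder \cite{Sch}.\medskip

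The third question is the subject of Arakelov inequalities, see \cite{Fal}, \cite{Pet}, \cite{JZ}, \cite{VZ03}. Fix a weight $w\geq1$. For a family of any relative dimension over a curve of genus $g\geq 2$, put
\[
r_p:=h^{p,w-p}\quad(0\leq p\leq w),\qquad f_s:=\frac{\deg F^sR^w}{g-1}\quad(0\leq s\leq w+1).
\]
We call $(r,f)$ the \textbf{numerical type} of $R^w$. It satisfies $f_0=f_{w+1}=0$, and it is \textbf{symmetric}, meaning that $r_p=r_{w-p}$ and $f_s=f_{w+1-s}$.

\begin{thmintro}\label{thm: C}
The numerical type of $R^w$ satisfies, for all $p$ and $s$,
\begin{equation}\label{eq: Arakelov}
r_p\geq 0,\quad f_s\geq 0,\quad f_s\geq f_p+(s-p)(f_{p+1}-f_p)-(s-p)(s-p-1)r_p.\tag{$\ast$}
\end{equation}
If $w$ is odd, every symmetric rational solution of \eqref{eq: Arakelov} with $f_0=f_{w+1}=0$ has a positive multiple which is the numerical type of $R^w$ for a family over one fixed curve. In particular, there are no further universal linear inequalities in odd weight.
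\end{thmintro}

The new part of Theorem \ref{thm: C} is the realization by families of varieties. For abstract complex variations, necessary and sufficient numerical conditions of the same kind are known from the theory of semistable chains \cite{GH}, \cite{BGGH}, and our proof of \eqref{eq: Arakelov} is a variant of an argument of Deligne reproduced in \cite{Pet}. For even $w$ our result is incomplete: we approximate all extremal rays except one (Proposition \ref{prop: even}). This and two other problems are listed in Section \ref{sec: problems}.\medskip

\textbf{Notations and conventions:} We work over $\C$. A \textbf{family} is a smooth projective morphism with connected fibres onto a smooth connected projective curve. Linear combinations have rational coefficients, and linear inequalities are homogeneous. `Universal' means valid for all families under consideration, over all base curves. For a character $\psi$ of a finite group acting on $H$, we write $H_\psi$ for the corresponding eigenspace.

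\section{Preliminaries: Variations of Hodge structure on curves}\label{sec: prelim}

Let $V$ be a polarized complex variation of Hodge structure on a complete curve $B$. Its Hodge bundles $V^p=F^p/F^{p+1}$ are linked by the Higgs field $\theta:V^p\to V^{p-1}\otimes\omega_B$, and their degrees add up to zero. We use two classical results. The first follows from Griffiths' curvature formula \cite{Gri}; see \cite[\S 1]{Pet}.

\begin{thm}\label{thm: semistable}
Every $\theta$-stable graded subsheaf of $\bigoplus_pV^p$ has degree $\leq 0$. In particular, $\deg F^p\geq 0$ for all $p$.
\end{thm}

\begin{thm}[Deligne {\cite[1.12, 1.13]{Del}}]\label{thm: Deligne}
The local system underlying $V$ is a sum $\bigoplus_i S_i\otimes W_i$, with $S_i$ irreducible and pairwise non-isomorphic and $W_i$ constant. Each $S_i$ underlies a polarizable complex variation, unique up to a shift of the Hodge indices. Given these variations, there are complex Hodge structures on the $W_i$ for which the decomposition is one of variations.
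\end{thm}

\begin{cor}\label{cor: gamma}
The number $\gamma_w$ depends only on $B$ and the local system $R^w$.
\end{cor}
\begin{proof}
We have $\gamma_w=\sum_pp\deg V^p$ for $V=R^w$. Since $\sum_p\deg S_i^p=0$, the number $\sum_pp\deg S_i^p$ does not change under a shift of indices. Hence $\gamma_w=\sum_i\dim W_i\cdot\sum_pp\deg S_i^p$ is independent of all Hodge-theoretic choices.
\end{proof}

\section{The Hodge--Chern module}\label{sec: module}

Grade $\Q[x,y,z]$ by $|x|=|y|=0$ and $|z|=1$. Let $\cH_n$ be the space of polynomials $\sum_{a,b=0}^ne^{a,b}x^ay^bz^n$ with $e^{a,b}=e^{b,a}=e^{n-a,n-b}$. It contains the Hodge polynomial $h(Y)$ of each smooth projective $n$-fold $Y$. By \cite[\S 3]{KS}, the sum $\cH_\ast$ is the polynomial ring on
\[
A=h(\Pro^1)=(1+xy)z,\qquad E=(1+x)(1+y)z,\qquad S=(x-y)^2z^2.
\]
Here $E$ is the Hodge polynomial of an elliptic curve.\medskip

Let $\Omega_\ast$ be the rational complex bordism ring, graded by complex dimension. It is spanned by projective varieties. Any sequence $\beta_j\in\Omega_j$ with nonzero Milnor numbers $s_j(\beta_j)$ is a system of polynomial generators, and $\beta_2,\beta_4,\dots$ then map to polynomial generators of the rational oriented bordism ring \cite{Sto}.

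The Hirzebruch genus $Y\mapsto\sum_p\chi(Y,\Omega^p_Y)x^pz^{\dim Y}$ defines ring homomorphisms from both $\Omega_\ast$ and $\cH_\ast$ to $\Q[x,z]$. We denote both by $\chi$. On $\cH_\ast$ it is the substitution $y\mapsto-1$. On the subring $\Q[\Pro^1,\Pro^2]\subseteq\Omega_\ast$ it is injective \cite[\S 3]{KS}.

\begin{definition}
Let $\pi:X\to B$ be a family with fibre $F$ of dimension $d=n+1$. Put $e^{a,b}:=\deg F^{a+1}R^{a+b+1}$ and
\[
e(\pi):=\sum_{a,b}e^{a,b}x^ay^bz^n,\qquad\kappa(\pi):=[X]-[B\times F]\in\Omega_{d+1}.
\]
The \textbf{Hodge--Chern module} $\cM_\ast$ is, in degree $d$, the $\Q$-span of the pairs $[\pi]:=(e(\pi),\kappa(\pi))$.
\end{definition}

Let $\CH_\ast\subseteq\cH_\ast\times\Omega_\ast$ be the ring spanned by the pairs $(h(Y),[Y])$. Replacing $X$ by $X\times Y$ multiplies $[\pi]$ by this pair, so $\cM_\ast$ is a module over $\CH_\ast$.

\begin{lem}\label{lem: dictionary}
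The pair $[\pi]$ determines, and is determined by, the Hodge degrees and relative Chern numbers of $\pi$. Under this correspondence, the solution space of the relations (a)--(d) in Theorem \ref{thm: A} is
\[
\cM_d^{form}:=\{(e,\kappa)\in\cH_{d-1}\times\Omega_{d+1}\mid\chi(\kappa)=(1+x)^2z^2\chi(e)\},
\]
and Griffiths' inequalities read
\begin{equation}\label{eq: Lefschetz}
e^{a,b}\geq e^{a-1,b-1}\qquad(a,b\geq 0,\ a+b\leq n),
\end{equation}
where terms with a negative index are zero. These relations and inequalities hold for all families.
\end{lem}
\begin{proof}
Relation (c) says that $\sum\lambda^{p,q}x^py^q$ is divisible by $x-y$, and then
\begin{equation}\label{eq: lambda}
\sum\lambda^{p,q}x^py^q=(x-y)\sum e^{a,b}x^ay^b.
\end{equation}
Relations (a) and (b) become the symmetries defining $\cH_n$.

We have $c(T_X)=c(T_{X/B})(1+t)$, where $t=\pi^*c_1(B)$ has square zero. In any Chern number of $X$, the terms containing $t$ add up to the same Chern number of $B\times F$. So the Chern numbers of $\kappa(\pi)$ are the $c_I$, together with $c_{d+1}=0$. For a class with $c_{d+1}=0$ one of the formal Chern roots may be taken to be zero, which gives
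\[
\chi(\kappa)=(1+x)z^{d+1}\sum_px^p\int_X\ch(\Omega^p_{X/B})\td(T_{X/B}).
\]
By \eqref{eq: lambda}, relation (d) is therefore the equation defining $\cM^{form}_d$. Conversely, setting $x=-1$ in that equation gives $c_{d+1}(\kappa)=0$.

The validity of (a)--(d) is standard. For $w=a+b+1\leq d$, the Lefschetz decomposition shows that $e^{a,b}-e^{a-1,b-1}$ is the degree of $F^{a+1}$ on the primitive part of $R^w$. It is non-negative by Theorem \ref{thm: semistable}.
\end{proof}

\section{Construction of the generators}\label{sec: generators}

\subsection{Projective bundles}

Fix a curve $B$. For $j\geq 3$ and $m\in\Z$, let $L$ be a line bundle of bidegree $(1,m)$ on $\Pro^1\times B$ and consider the family
\[
T_j(m):\ \Pro(L\oplus\Oh^{j-2})\longrightarrow\Pro^1\times B\longrightarrow B
\]
of relative dimension $j-1$. Set $\beta_j:=\kappa(T_j(1))\in\Omega_j$.

\begin{lem}\label{lem: bundles}
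We have $[T_j(m)]=(0,m\beta_j)$ and $s_j(\beta_j)\neq0$. The kernel of $\chi$ on $\Omega_\ast$ is the ideal $(\beta_3,\beta_4,\dots)$.
\end{lem}
\begin{proof}
The cohomology of the fibres is spanned by global algebraic classes, so $e=0$. Let $h$ be the point class of $\Pro^1$, let $\ell=c_1(L)$, and let $\xi$ be the relative hyperplane class, so that $(\xi+\ell)\xi^{j-2}=0$. The relative tangent bundle has total Chern class $(1+2h)(1+\xi+\ell)(1+\xi)^{j-2}$. Each relative Chern number is thus a combination of $h^2=0$, $h\ell=m$ and $\ell^2=2m$, with coefficients independent of $m$. This gives $\kappa=m\beta_j$.

The push-forwards of $\xi^j$ and $(\xi+\ell)^j$ to $\Pro^1\times B$ are $\ell^2$ and $\binom{j-1}{2}\ell^2$. Hence
\[
s_j(\beta_j)=2\left(j-2+\tbinom{j-1}{2}\right)\neq0,
\]
and $\Omega_\ast=\Q[\Pro^1,\Pro^2,\beta_3,\beta_4,\dots]$. By Lemma \ref{lem: dictionary}, $\chi(\beta_j)=0$. The last claim follows because $\chi$ is injective on $\Q[\Pro^1,\Pro^2]$.
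\end{proof}

\subsection{Twisted Kodaira fibrations}

Let $\eta$ be a faithful character of $\mu_3$. We use a projective resolution of singularities which commutes with smooth morphisms and is an isomorphism over the smooth locus \cite[Thm.~3.36]{Kol}. Actions of algebraic groups lift to it \cite[Prop.~3.9.1]{Kol}. We call it the functorial resolution. The next lemma is a coarse version of constructions in \cite{CH} and \cite{Sch}. For related uses of cyclic covers in families, see \cite{Roh}.

\begin{lem}\label{lem: CM}
Let $a,b\geq0$ and $k=a+b\geq1$. There is a smooth connected projective $k$-fold $Z$ with a $\mu_3$-action such that $H^*(Z,\C)_\eta$ is one-dimensional, of Hodge type $(a,b)$.
\end{lem}
\begin{proof}
The group $\mu_3$ acts on the Fermat elliptic curve $C$ by group automorphisms in two nontrivial ways. The space $H^*(C,\C)_\eta$ is a line, of type $(1,0)$ for one action and of type $(0,1)$ for the other. Let $\mu_3^k$ act on $C^k$, using the first action on $a$ factors and the second on $b$ factors. Let $K$ be the kernel of the product map $\mu_3^k\to\mu_3$. Then $\mu_3$ acts on $Z_0=C^k/K$, and by the K\"unneth formula $H^*(Z_0,\C)_\eta$ is a line of type $(a,b)$.

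Let $\rho:Z\to Z_0$ be the functorial resolution. A singular point $P$ of $Z_0$ is the image of a point whose stabilizer in $\mu_3^k$ is a nonempty product of factors. So $P$ is fixed by $\mu_3$. Choosing local coordinates which are eigenfunctions for the stabilizer, we see that $(Z_0,P)$ is \'etale locally $(\Aff^k/K',0)$, where both $K'$ and $\mu_3$ act through the diagonal torus. By functoriality, the action of $\mu_3$ on $\rho^{-1}(P)$ extends to this connected group. It is therefore trivial on $H^*(\rho^{-1}(P),\C)$.

Thus $\rho_*\C=\C$, and the sheaves $R^i\rho_*\C$ for $i>0$ are supported on the fixed locus and carry the trivial action. The Leray spectral sequence gives $H^*(Z,\C)_\eta=H^*(Z_0,\C)_\eta$.
\end{proof}

Kodaira \cite{Kod} constructed a family of curves $\cC\to B$ of positive signature which is a cyclic triple cover of a constant family $C_0\times B$. Its ramification divisor $D\subseteq\cC$ is \'etale over $B$. We have
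\[
R^1=H^1(C_0,\C)\oplus V_\eta\oplus V_{\bar\eta}.
\]
By flatness and conjugation,
\[
\deg V_\eta^{1,0}=-\deg V_\eta^{0,1}=\deg V^{1,0}_{\bar\eta}=-\deg V^{0,1}_{\bar\eta}=:u.
\]
The signature of $\cC$ is $4\lambda^{1,0}=8u$, so $u>0$.

\begin{prop}\label{prop: rays}
For all $a,b\geq0$ there is a family $\pi_{a,b}$ of relative dimension $a+b+1$ with
\[
e(\pi_{a,b})=u\,(x^ay^b+x^by^a)z^{a+b}.
\]
\end{prop}
\begin{proof}
For $a=b=0$ take $\cC$. Otherwise let $Z$ be as in Lemma \ref{lem: CM}, and let $Y$ be the quotient of $\cC\times Z$ by the action $\zeta\cdot(c,P)=(\zeta c,\zeta^{-1}P)$ of $\mu_3$. The cohomology of the fibres of $Y\to B$ is the sum of a constant part and
\[
\big(V_\eta\otimes H^*(Z,\C)_\eta\big)\oplus\big(V_{\bar\eta}\otimes H^*(Z,\C)_{\bar\eta}\big).
\]
Its Hodge degrees are the coefficients of $u(x-y)(x^ay^b+x^by^a)$. By \eqref{eq: lambda}, it suffices to resolve $Y$ to a family without changing these degrees.

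Let $X\to Y$ be the functorial resolution. Let $\Sigma\subseteq Y$ be the image of the fixed locus $D\times Z^{\mu_3}$, and let $\widetilde\Sigma\subseteq X$ be its preimage. Outside $\Sigma$, the map $Y\to B$ is smooth. Near a point of $D$, the surface $\cC$ is \'etale locally and equivariantly $\Aff^1\times B$, with a linear action on $\Aff^1$. So along the corresponding part of $\Sigma$, the map $Y\to B$ is \'etale locally the projection
\[
\big((\Aff^1\times Z)/\mu_3\big)\times B\longrightarrow B.
\]
By functoriality, $X$ is there the product of $B$ with a fixed resolution. Hence $X\to B$ is a family, and $\widetilde\Sigma\to\Sigma$ is constant locally over $B$ in the analytic topology.

For $t\in B$, the fibre $Y_t$ is a rational homology manifold, so $H^i(Y_t,\Q)$ injects into $H^i(X_t,\Q)$. The exact sequence
\[
H^i(Y_t)\longrightarrow H^i(X_t)\oplus H^i(\Sigma_t)\longrightarrow H^i(\widetilde\Sigma_t)
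\]
of mixed Hodge structures embeds the quotient $H^i(X_t)/H^i(Y_t)$ into the cokernel of $H^i(\Sigma_t)\to H^i(\widetilde\Sigma_t)$. By strictness, the Hodge filtration on this quotient is locally constant in $t$. Its Hodge bundles are therefore flat and have degree zero.
\end{proof}

In particular, $\cM_1$ contains an element
\[
\Gamma:=\tfrac1{2u}[\cC]=(1,\beta_2),\qquad\text{where }\chi(\beta_2)=(1+x)^2z^2.
\]
The class $\beta_2$ has Euler number $0$ and signature $4$, so $s_2(\beta_2)\neq0$. With $\beta_1:=[\Pro^1]$ we obtain $\Omega_\ast=\Q[\beta_1,\beta_2,\beta_3,\dots]$.

\section{Relations and inequalities}\label{sec: cone}

\begin{thm}\label{thm: cone}
The non-negative rational combinations of classes $[\pi]$ of families of relative dimension $d$ are exactly the elements of $\cM_d^{form}$ satisfying \eqref{eq: Lefschetz}. In particular, $\cM_d=\cM_d^{form}$.
\end{thm}
\begin{proof}
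One inclusion is Lemma \ref{lem: dictionary}. For the other, put $n=d-1$ and
\[
e_{a,b}:=(x^ay^b+x^by^a)\big(1+xy+\dots+(xy)^{n-a-b}\big)z^n\qquad(a+b\leq n).
\]
Every $e\in\cH_n$ has the expansion
\[
e=\frac12\sum_{a+b\leq n}(e^{a,b}-e^{a-1,b-1})\,e_{a,b}.
\]
By Proposition \ref{prop: rays}, the product of $\pi_{a,b}$ with $\Pro^{n-a-b}$ realizes $u\,e_{a,b}$. So if $(e,\kappa)\in\cM_d^{form}$ satisfies \eqref{eq: Lefschetz}, we may subtract a non-negative combination of classes of families and are left with $(0,\kappa')$, where $\chi(\kappa')=0$.

By Lemma \ref{lem: bundles}, $\kappa'$ is a linear combination of classes $\beta_j[Y]$ with $j\geq3$ and $Y$ smooth, connected and projective. The families $T_j(\pm1)\times Y$ realize both $(0,\beta_j[Y])$ and its negative. Hence $(0,\kappa')$ is a non-negative combination as well. The same argument without sign conditions gives $\cM_d=\cM_d^{form}$.
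\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: A}]
By Lemma \ref{lem: dictionary}, part 1 is the equality $\cM_d=\cM_d^{form}$. Part 2 follows from Theorem \ref{thm: cone} and Farkas' lemma.

For part 3, let $n=d-1\geq1$. Writing $t=-x$ and omitting $z$, we have
\[
\chi(e_{a,b})=(-1)^{a+b}(t^a+t^b)(1+t+\dots+t^{n-a-b}).
\]
For $a+b=n$ these are the polynomials $(-1)^n(t^a+t^{n-a})$, which span $\chi(\cH_n)$. The sum of the $\chi(e_{a,b})$ with $a+b=n-1$ is a combination of them in which all coefficients are negative. So the $\chi(e_{a,b})$ generate $\chi(\cH_n)$ as a convex cone.

By Theorem \ref{thm: cone}, the convex cone generated by the classes $\kappa(\pi)$ is then a linear subspace of $\Omega_{d+1}$. It contains the degree $d+1$ part of the ideal $(\beta_2,\beta_3,\dots)$, which is the hyperplane $c_{d+1}=0$. The $c_I$ are coordinates on this hyperplane, so every nonzero combination of them takes both signs.
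\end{proof}

\begin{ex}
For families of threefolds, the complete list of inequalities is
\[
\lambda^{1,0}\geq0,\qquad\lambda^{2,0}\geq0,\qquad\lambda^{3,0}\geq0,\qquad\lambda^{3,0}+\lambda^{2,1}\geq\lambda^{1,0}.
\]
\end{ex}

\section{The Hirzebruch problem for families}\label{sec: Hirzebruch}

Let $\cI\subseteq\cM_\ast$ be the span of all differences $[\pi]-[\pi']$, where $\pi$ and $\pi'$ have the same base $B$ and are orientation preservingly diffeomorphic over $B$. It is a $\CH_\ast$-submodule.\medskip

We first lift the generators of $\cH_\ast$ to $\CH_\ast$. Let $\hat A$ and $\hat E$ be the classes of $\Pro^1$ and of an elliptic curve. By \cite{Kot92}, there are simply connected projective surfaces $Y$ and $Y'$ of nonzero signature which are orientation reversingly homeomorphic. They have the same Betti numbers and different signatures, so $h(Y)-h(Y')$ is a nonzero multiple of $S$. Let $\hat S\in\CH_2$ be the multiple of the difference of their classes whose first component is $S$. Since $\chi(S)=(1+x)^2z^2$ and $\chi$ is injective on $\Omega_2$, we have $\hat S=(S,\beta_2)$.

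\begin{lem}\label{lem: differences}
The submodule $\cI$ contains
\begin{enumerate}
\item $(0,\beta_j)$ for odd $j\geq3$,
\item $(0,\beta_1\beta_j)$ for even $j\geq4$,
\item $\hat A\hat S\,\Gamma$ and $\hat E\hat S\,\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\sigma$ be the self-map of $\Pro^1\times B$ given by complex conjugation on $\Pro^1$ and the identity on $B$. If $L$ has bidegree $(1,1)$, then the complex conjugate of $\sigma^*L$ has bidegree $(1,-1)$. So $\sigma$ lifts to a conjugate-linear isomorphism between the smooth vector bundles defining $T_j(1)$ and $T_j(-1)$. The induced diffeomorphism of projective bundles lies over $B$ and multiplies the orientation by $(-1)^{j-1}$. Since $[T_j(1)]-[T_j(-1)]=(0,2\beta_j)$, this proves the first claim. For the second, take the product with $\Pro^1$ and use a reflection on the new factor.

The third claim follows as in \cite{Kot12}, \cite{KS}. By Wall's theorem \cite{Wal}, $Y$ is $h$-cobordant to $Y'$ with its orientation reversed. The Whitehead groups of the trivial group and of $\Z^2$ vanish. So by the $s$-cobordism theorem, $Y\times C$ and $Y'\times C$ are diffeomorphic when $C$ is $\Pro^1$ or an elliptic curve. Composing with a reflection of $C$, we may assume that the diffeomorphism preserves the complex orientations. Now take the product with the family $\cC\to B$.
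\end{proof}

\begin{thm}\label{thm: ideal}
An element $(e,\kappa)\in\cM_d$ lies in $\cI$ if and only if $e$ vanishes on $x=y$ and all Pontryagin numbers of $\kappa$ vanish.
\end{thm}
\begin{proof}
The coefficients of $e(\pi)|_{x=y}$ are the numbers $\gamma_w$. Since $B\times F$ is an oriented boundary, $\kappa(\pi)$ has the same Pontryagin numbers as $X$. Together with Corollary \ref{cor: gamma}, this shows that the elements of $\cI$ satisfy both conditions.

Conversely, suppose that $(e,\kappa)$ satisfies them. Write $e=q(A,E,S)$ for a polynomial $q$. By Lemmas \ref{lem: dictionary} and \ref{lem: bundles},
\[
(e,\kappa)=q(\hat A,\hat E,\hat S)\,\Gamma+(0,\kappa')\qquad\text{with }\kappa'\in(\beta_3,\beta_4,\dots).
\]
On $x=y$, the polynomial $S$ vanishes, while $A$ and $E$ remain algebraically independent. So $q$ is divisible by $S$. By Lemma \ref{lem: differences}, $(e,\kappa)$ is congruent modulo $\cI$ to
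\[
c\,\hat S^i\,\Gamma+(0,\kappa''),
\]
where $c\in\Q$, and $\kappa''$ is a polynomial in $\beta_2,\beta_4,\dots$ containing no pure power of $\beta_2$. The Pontryagin numbers of the second component $c\beta_2^{i+1}+\kappa''$ vanish. As $\beta_2,\beta_4,\dots$ are algebraically independent in oriented bordism, we get $c=0$ and $\kappa''=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: B}]
Clearly $1\Rightarrow2$. A combination as in $2$ is a linear form on $\cM_d$ which vanishes on $\cI$. By Theorem \ref{thm: ideal} it is a combination of the $\gamma_w$ and the Pontryagin numbers, so $2\Rightarrow3$. Finally, $3\Rightarrow1$ follows from Corollary \ref{cor: gamma} and Novikov's theorem on the topological invariance of rational Pontryagin classes \cite{Nov}.
\end{proof}

\section{Arakelov inequalities}\label{sec: Arakelov}

Fix $w\geq 1$. Let $\Delta_w$ be the cone of all solutions $(r,f)$ of \eqref{eq: Arakelov} with $f_0=f_{w+1}=0$, symmetric or not. Write
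\[
P_p(s):=f_p+(s-p)(f_{p+1}-f_p)-(s-p)(s-p-1)r_p.
\]
This is a concave function of $s$ which agrees with $f$ at $p$ and $p+1$.

\subsection{The cone of solutions}

\begin{lem}\label{lem: necessary}
The numerical type of $V=R^w$ lies in $\Delta_w$.
\end{lem}
\begin{proof}
By Theorem \ref{thm: semistable}, $f_s\geq0$. The substitution $(p,s)\mapsto(w-p,w+1-s)$ does not change the inequality $f_s\geq P_p(s)$, so we may assume $s=p-l$ with $l\geq1$.

As in Deligne's argument \cite[\S 2]{Pet}, let $K_i\subseteq V^p$ be the kernel of $\theta^i$ for $0\leq i\leq l$. Put $K_{l+1}:=V^p$, and for $1\leq i,j\leq l+1$ set
\begin{align*}
t_i&:=\deg(K_i/K_{i-1})-(i-1)(g-1)\rk(K_i/K_{i-1}),\\
W_j&:=\bigoplus_{m=0}^{j-1}\theta^m(K_j)\otimes\omega_B^{-m}.
\end{align*}
Since $\theta^m(K_j)\cong K_j/K_m$, we have $\deg W_j=\sum_{i\leq j}i\,t_i$.

For $j\leq l$ the sheaf $W_j$ is $\theta$-stable, so $\deg W_j\leq0$. The sum of $W_{l+1}$ and all $V^i$ with $i>p$ or $i<s$ is also $\theta$-stable, so $\deg W_{l+1}\leq\deg F^s-\deg F^{p+1}$. Therefore
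\begin{align*}
\deg V^p-l(g-1)r_p\ \leq\ \sum_{i=1}^{l+1}t_i
&=\sum_{j=1}^l\frac{\deg W_j}{j(j+1)}+\frac{\deg W_{l+1}}{l+1}\\
&\leq\frac{\deg F^s-\deg F^{p+1}}{l+1}.
\end{align*}
Dividing by $g-1$ gives $f_s\geq(l+1)f_p-lf_{p+1}-l(l+1)r_p=P_p(s)$.
\end{proof}

For $0\leq a\leq b\leq w$, let $v_{a,b}$ be the vector with
\[
r_p=\begin{cases}1&\text{if }a\leq p\leq b,\\0&\text{otherwise,}\end{cases}\qquad f_s=\max\{0,(s-a)(b+1-s)\}.
\]

\begin{lem}\label{lem: extremal}
The cone $\Delta_w$ is generated by the $v_{a,b}$.
\end{lem}
\begin{proof}
Consider first the vector $v_{a,b}$. If $p\in[a,b]$, then $P_p(s)=(s-a)(b+1-s)$, and $f_s\geq P_p(s)$ holds with equality exactly for $s\in[a,b+1]$. If $p\notin[a,b]$, then $P_p=0$, and equality holds exactly for $s\notin[a+1,b]$. In particular, $v_{a,b}\in\Delta_w$.

The cone $\Delta_w$ is polyhedral and pointed. Let $v=(r,f)$ span an extremal ray. If $f=0$, then $v$ is a non-negative combination of the $v_{p,p}$. Otherwise choose $a<b$ with $f_a=f_{b+1}=0$ and $f>0$ on $[a+1,b]$. We claim that every defining inequality which is strict for $v_{a,b}$ is strict for $v$. This is clear for the inequalities $f_s\geq0$.

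Let $p\in[a,b]$. The concave function $P_p$ is positive at $p$ or at $p+1$, and it is non-positive at $a$ and at $b+1$. So $r_p>0$, and $P_p(s)<0\leq f_s$ for $s\notin[a,b+1]$.

Let $p<a$. Then $P_p(p)\geq0\geq P_p(a)$, so by concavity $P_p(s)\leq0<f_s$ for $s\in[a+1,b]$. For $p>b$, the same conclusion follows from $P_p(p+1)\geq0\geq P_p(b+1)$.

This proves the claim. Hence $v-\varepsilon v_{a,b}\in\Delta_w$ for small $\varepsilon>0$, and by extremality $v$ is a multiple of $v_{a,b}$.
\end{proof}

\subsection{Realization over a Shimura curve}

The quaternion algebra $(-1,3)_\Q$ is an indefinite division algebra. Choose a maximal order containing a square root of $-1$, and a sufficiently small congruence subgroup of its units of norm one. These data give a complete Shimura curve $B$ of genus $g\geq2$ and a family of abelian surfaces $\cA\to B$ with an action of $\mu_4$. The element $-1$ acts by inversion. Both eigenspaces of $\mu_4$ on $R^1$ are isomorphic to the uniformizing variation $U$, which has rank two and $\deg U^{1,0}=g-1$ (see \cite{VZ04}).\medskip

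The Hodge bundles of $\Sym^kU$ are line bundles of degrees $(2i-k)(g-1)$ for $0\leq i\leq k$. So $\Sym^{b-a}U$, with its Hodge indices shifted by $a$, has numerical type $v_{a,b}$. These are the basic variations with strictly maximal Higgs field in the sense of \cite{VZ03}. We now isolate them by a finite group action. The use of hyperelliptic curves for the shift follows \cite{Sch}.

\begin{lem}\label{lem: block}
Let $0\leq a\leq b\leq w$ and let $\ell\geq3$ be odd. There is a family $Y\to B$ with a fibrewise action of a finite group $G$ such that the $G$-invariant cohomology of the fibres in degrees $\leq w$ is the direct sum of
\begin{enumerate}
\item a part in even degrees, contained in a variation which does not depend on $\ell$, and
\item a part in degree $w$, of numerical type $N(v_{a,b}+v_{w-b,w-a})$ with $N\geq1$.
\end{enumerate}
If $(a,b)\neq(0,w)$, then $N\geq(\ell-1)/2$.
\end{lem}
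\begin{proof}
Let $C$ be the smooth projective model of $y^2=x^\ell+1$, with its natural action of $\mu_{2\ell}=\mu_2\times\mu_\ell$. The characters occurring in $H^1(C,\C)$ are those which are nontrivial on both factors, and each occurs once.

Put $k=b-a$ and $m=w-k$. Let $Y=\cA^k\times C^m$, where $\cA^k$ is the fibre power over $B$. The group $(\mu_4^k\rtimes\mathfrak S_k)\times\mu_{2\ell}^m$ acts on $Y$. Let $G$ be the kernel of the character
\[
\psi(\alpha,\sigma,\zeta)=\sgn(\sigma)\cdot\alpha_1\cdots\alpha_k\cdot\zeta_1\cdots\zeta_a\cdot\zeta_{a+1}^{-1}\cdots\zeta_m^{-1}.
\]
The $G$-invariant cohomology is the sum of the $\psi^j$-eigenspaces, where $j$ runs over the residues modulo the order of $\psi$. This order is even.

On the $\psi^j$-eigenspace, the element $-1$ of each of the $w$ cyclic factors acts by $(-1)^j$. On the cohomology of the corresponding factor of $Y$, it acts by $(-1)^i$ in degree $i$. So for even $j$, the eigenspace lies in the even part of $H^*(\cA_t^k)\otimes H^{ev}(C)^{\otimes m}$. These eigenspaces form the first part.

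For odd $j$, the eigenspace has odd degree in each of the $w$ factors, so it vanishes in degrees $<w$. In degree $w$, the factor $\cA^k$ contributes the part of $U^{\otimes k}$ on which $\mathfrak S_k$ acts by the sign character. Since classes of degree one anticommute, this is $\Sym^kU$. If $m=0$, there are two odd residues $j$, and we obtain $N=1$.

If $m\geq1$, the factor $C^m$ contributes zero when $\ell$ divides $j$, and otherwise a line of type $(a,w-b)$ or $(w-b,a)$. These two types are exchanged by $j\mapsto-j$. There are at least $\ell-1$ odd residues not divisible by $\ell$, which gives the bound on $N$.
\end{proof}

To pass from quotients to smooth families we use the Godeaux--Serre construction. For any finite group $G$, there is a smooth complete intersection $Z$ of dimension $>w$ on which $G$ acts freely \cite[\S 20]{Ser}. If $G$ acts fibrewise on a family $Y\to B$, then $X=(Y\times Z)/G\to B$ is a family. By the Lefschetz hyperplane theorem,
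\begin{equation}\label{eq: Serre}
H^w(X_t)=\bigoplus_{i\geq0}H^{w-2i}(Y_t)^G(-i)
\end{equation}
as variations of Hodge structure.

\begin{proof}[Proof of Theorem \ref{thm: C}]
The inequalities are Lemma \ref{lem: necessary}. Let $w$ be odd and let $v$ be a symmetric rational point of $\Delta_w$. By Lemma \ref{lem: extremal} and symmetry, $v$ is a non-negative rational combination of the vectors $v_{a,b}+v_{w-b,w-a}$. So a positive multiple of $v$ is the sum of the numerical types of $H^w(Y_{i,t})^{G_i}$ for finitely many pairs $(Y_i,G_i)$ as in Lemma \ref{lem: block}, with repetitions allowed.

Let $Y$ be the fibre product of the $Y_i$ and let $G=\prod G_i$. No factor has invariant cohomology in odd degrees $<w$. By the K\"unneth formula the same holds for $Y$, and $H^w(Y_t)^G=\bigoplus_iH^w(Y_{i,t})^{G_i}$. By \eqref{eq: Serre}, this is also $H^w(X_t)$.
\end{proof}

\begin{prop}\label{prop: even}
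Let $w$ be even and $(a,b)\neq(0,w)$. Then $v_{a,b}+v_{w-b,w-a}$ is a limit of positive multiples of numerical types of families.
\end{prop}
\begin{proof}
Apply \eqref{eq: Serre} to the pair in Lemma \ref{lem: block}. The resulting numerical type differs from $N(v_{a,b}+v_{w-b,w-a})$ by a vector which is bounded independently of $\ell$. Now divide by $N$ and let $\ell\to\infty$.
\end{proof}

\begin{ex}
In weight three, put $\alpha=\lambda^{3,0}/(g-1)$ and $\alpha'=\lambda^{2,1}/(g-1)$. Apart from the non-negativity of the Hodge numbers, the complete list of inequalities is
\begin{gather*}
0\leq\alpha\leq3h^{3,0},\qquad-\alpha\leq\alpha'\leq h^{2,1},\\
\alpha-\alpha'\leq2\min\{h^{3,0},h^{2,1}\}.
\end{gather*}
\end{ex}

\section{Some open problems}\label{sec: problems}

By Lemma \ref{lem: extremal} and Proposition \ref{prop: even}, a solution of the following problem would show that \eqref{eq: Arakelov} is the complete list in even weight as well.

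\begin{prob}
For even $w$, find a sequence of families whose numerical types in weight $w$ converge, after rescaling, to $v_{0,w}$.
\end{prob}

Theorem \ref{thm: cone} realizes a set of generators of the cone. It does not say which other directions come from a single family with connected fibres.

\begin{prob}
Does every element of $\cM_d^{form}$ satisfying \eqref{eq: Lefschetz} have a positive multiple of the form $[\pi]$?
\end{prob}

Finally, the proof of Corollary \ref{cor: gamma} keeps the complex structure of the base fixed.

\begin{prob}
Are the $\gamma_w$ also invariant under isomorphisms of oriented fibre bundles which cover an arbitrary orientation preserving diffeomorphism between the base curves?
\end{prob}

\end{document}
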